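\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Pos}{Pos}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Po}{\mathcal{P}_0}
\newcommand{\Pa}{\mathcal{P}_\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\begin{document}

\title{Sums of squares and Robin domains on metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Band, Prokhorova, and Sofer expressed the nodal and Robin deficiencies of an
eigenfunction on a metric graph through the indices of the Dirichlet-to-Neumann
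and Robin maps. We give an elementary proof of their formulas, the same for all
Pr\"ufer angles. It uses one symmetric matrix which decreases with the spectral
parameter. A block of this matrix counts the eigenvalues of the graph, and the
Schur complement of that block is minus the inverse of the Robin map. At the
eigenvalue, the quadratic form of the matrix is a signed sum of squares with one
negative term for each nodal point. The proof needs neither the spectral flow
nor any earlier nodal theorem. It also replaces the assumption that the
eigenvalue is large by a weaker condition on the cycles of the graph.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Courant \cite{Cou} showed that the $n$-th eigenfunction of the Laplacian has at
most $n$ nodal domains. The amount by which it misses this bound is its
\emph{nodal deficiency}. On manifolds, Cox, Jones, and Marzuola \cite{CJM}
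identified the deficiency with the Morse index of a Dirichlet-to-Neumann map on
the nodal set, and Berkolaiko, Cox, and Marzuola \cite{BCM} derived this formula
from a spectral flow. Band, Prokhorova, and Sofer \cite{BPS} carried the
spectral flow method over to metric graphs. They also extended the formula from
the zeros of an eigenfunction $f$ to the points where $f'/f$ takes a given
value; see \cite{Sof} for an earlier version.

Here we prove the index theorems of \cite{BPS} using only integration by parts
and finite-dimensional linear algebra. They are stated below as
Theorems~\ref{thm:nodal} and~\ref{thm:Robin}. Both are special cases of
Theorem~\ref{thm:main}.

\subsection*{Quantum graph preliminaries.}
Let $\Gamma$ be a finite connected metric graph, and let $H=-d^2/dx^2$ be its
Neumann-Kirchhoff Laplacian \cite{BK}. Thus at every vertex $a$ a function $u$
in the domain of $H$ is continuous and satisfies $\sum_e\nabla u_e(a)=0$. The
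sum is over the edge ends at $a$, and $\nabla u_e$ is the derivative pointing
into $e$. List the eigenvalues of $H$ with multiplicities as
$0=\lambda_1\le\lambda_2\le\cdots$. For an eigenvalue $\lambda$ put
\[
 n(\lambda)=1+\#\{j:\lambda_j<\lambda\},\qquad
 N(\lambda)=\#\{j:\lambda_j\le\lambda\}.
\]
We write $\Mor$ and $\Pos$ for the numbers of negative and positive eigenvalues
of a self-adjoint matrix, and $\beta$ for the first Betti number of a graph.

A \emph{regular point} of $\Gamma$ is an interior point of an edge or a vertex
of degree two. The edges are oriented, consistently across vertices of degree
two, and $u'$ is the derivative along the orientation. A regular point $v$ then
has an incoming side $v_-$ and an outgoing side $v_+$. Cutting $\Gamma$ at a
finite set $\B$ of regular points gives a graph $\Gamma_\B$, whose number of
components we denote by $\nu(\B)$. By Euler's formula,
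\begin{equation}\label{eq:Euler}
 \beta(\Gamma)-\beta(\Gamma_\B)=|\B|-\nu(\B)+1 .
\end{equation}

\subsection*{Robin points and Robin domains.}
Throughout the paper, $(\lambda,f)$ is an eigenpair of $H$ such that
\emph{$f$ is real and is nonzero at all vertices of degree larger than two.}
Then $f$ and $f'$ have no common zero on a closed edge. Otherwise $f$ would
vanish on that edge, and this would spread through vertices of degree two until
it reached a vertex of larger degree or covered $\Gamma$. In particular, $f$ has
finitely many zeros, and all of them are simple and lie at regular points.

For an angle $\alpha$, the mixed traces of a function $u$ are
\[
 \tau u=\cos\alpha\cdot u-\sin\alpha\cdot u',\qquad
 \tau' u=\sin\alpha\cdot u+\cos\alpha\cdot u' .
\]
The regular points at which $\tau f=0$ are the \emph{$\alpha$-Robin points} of
$f$, and they form the set $\Pa$. When $\Pa$ is finite, the components of
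$\Gamma_{\Pa}$ are the \emph{$\alpha$-Robin domains}, and their number is
$\nu_\alpha=\nu(\Pa)$. For $\alpha=0$ these are the nodal points and the nodal
domains.

\subsection*{Robin map.}
Let $\B$ be a finite set of regular points, $\mu\in\R$, and $\xi\in\C^\B$.
Consider the problem
\begin{equation}\label{eq:bvp}
\begin{gathered}
 -u''=\mu u\ \text{ off } \B,\qquad
 \tau u(v_-)=\tau u(v_+)=\xi_v\ \text{ for } v\in\B,\\
 \text{Neumann-Kirchhoff conditions at the vertices outside }\B .
\end{gathered}
\end{equation}

\begin{defn*}[\cite{BPS}]
If \eqref{eq:bvp} is uniquely solvable for all $\xi$, the \emph{Robin map}
$\Lambda^\B_\alpha(\mu)\colon\C^\B\to\C^\B$ is given by
\[
 \bigl(\Lambda^\B_\alpha(\mu)\xi\bigr)_v=\tau'u(v_-)-\tau'u(v_+).
\]
For $\B=\Pa$ it is denoted by $\Lambda^f_\alpha(\mu)$.
\end{defn*}

At $\alpha=0$ this is the two-sided Dirichlet-to-Neumann map.

\subsection*{Nodal and Robin deficiency formulas.}
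The first result is \cite[Theorem 1.1]{BPS}.

\begin{thm}\label{thm:nodal}
For all sufficiently small $\eps>0$,
\begin{gather}
 \Mor\Lambda^f_0(\lambda+\eps)=N(\lambda)-\nu_0,\qquad
 \Mor\Lambda^f_0(\lambda-\eps)=n(\lambda)-1,\label{eq:nodal}\\
 n(\lambda)-\nu_0=\beta(\Gamma)-\beta(\Gamma_{\Po})
   -\Pos\Lambda^f_0(\lambda-\eps).\label{eq:nodal-beta}
\end{gather}
\end{thm}

The second combines \cite[Theorems 1.4 and 1.5]{BPS}. Let $\ell_{\min}$ be the
smallest edge length of $\Gamma$.

\begin{thm}\label{thm:Robin}
Suppose that $\lambda>(\pi/\ell_{\min})^2$, and fix an angle $\alpha$. For all
sufficiently small $\eps>0$,
\begin{align}
 N(\lambda)-\nu_\alpha&=|\Po|-\Pos\Lambda^f_\alpha(\lambda+\eps),\label{eq:R1}\\
 \Pos\Lambda^f_\alpha(\lambda-\eps)&=|\Po|-n(\lambda)+1,\label{eq:R2}\\
 \Mor\Lambda^f_\alpha(\lambda+\eps)&=N(\lambda)-\nu_0 .\label{eq:R3}
\end{align}
In particular, the indices in \eqref{eq:R2} and \eqref{eq:R3} do not depend on
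$\alpha$.
\end{thm}

\subsection*{A common generalization.}
The next statement has no restriction on $\lambda$, and it allows a subset of
the Robin points.

\begin{thm}\label{thm:main}
Let $\B$ be a finite set of $\alpha$-Robin points of $f$. Suppose that
\begin{equation}\label{eq:cycle}
 \text{every cycle of $\Gamma$ through a nodal point of $f$ meets $\B$.}
\end{equation}
Then for all sufficiently small $\eps>0$ the maps
$\Lambda^\B_\alpha(\lambda\pm\eps)$ are well defined, self-adjoint, and
invertible, and
\begin{align*}
 \Pos\Lambda^\B_\alpha(\lambda+\eps)&=|\Po|+\nu(\B)-N(\lambda),\\
 \Pos\Lambda^\B_\alpha(\lambda-\eps)&=|\Po|-n(\lambda)+1 .
\end{align*}
\end{thm}

\subsection*{The method and earlier work.}
The proof in \cite{BPS} joins $H$ to a decoupled operator on the Robin domains
by a family of vertex conditions. It establishes lower bounds, analyticity,
monotonicity, and continuity for this family, and computes its spectral flow.
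The spectral flow could be replaced by a counting formula such as those in
\cite{Fri,CJM,BCLS}. Either way, one must still locate $\lambda$ in the spectrum
of the decoupled operator. In \cite{BPS} this is done by the ground state
property for $\alpha=0$. For $\alpha\ne0$ it is done by a simplicity theorem and
the nodal count theorem on trees \cite{BK,Ber}.

We use no decoupled operator and do not distinguish these two cases. We
parametrize solutions of $-u''=\mu u$ by their values on a fine mesh and by the
\emph{jumps} of $\tau'u$ at $\B$. This gives a matrix $M(\mu)$ which has no pole
at $\lambda$, and whose inertia at $\lambda$ can be read off from the single
identity \eqref{eq:squares}.

Several ingredients are classical. Counting eigenvalues by the inertia of a
vertex matrix goes back to Wittrick and Williams \cite{WW}. The monotonicity of
$M(\mu)$ is the usual monotonicity of a Weyl function \cite{DM}. The inertia
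formula for Schur complements is due to Haynsworth \cite{Hay}; see \cite{BK2}
for its use in connection with nodal counts. The closest precedent is on
discrete graphs, where dividing by an eigenvector turns the quadratic form into
a signed sum of squares over the edges. This idea is due to Fiedler \cite{Fie}
and was developed by Colin de Verdi\`ere \cite{CdV}; see also \cite{BBG,Lin}.
For $\B=\emptyset$, identity \eqref{eq:squares} is theirs. What we add is that a
jump at a Robin point merely shifts one of the squares by a free variable,
whatever the angle. All these ingredients are proved below in the form needed.
The statements of \cite{BPS} about the spectral flow itself are neither used nor
reproved.

\section{Basic properties of the matrix $M(\mu)$}

Fix $\alpha$ and a finite set $\B$ of regular points. In this section
$\mu<\lambda+1$, and all functions are real.

\subsection*{Definition.}
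Choose a finite set $V\subset\Gamma$ which contains all vertices of degree other
than two and is disjoint from $\B\cup\Po$. It divides $\Gamma$ into a set $E$ of
oriented \emph{segments} $e=[a,b]$. We take $V$ so fine that every segment has
length $\ell_e<\pi/\sqrt{\lambda+1}$ and contains at most one point of $\B$.
Taking $V$ as the vertex set changes neither $H$ nor problem \eqref{eq:bvp}.
Let $\sigma_\mu$ be the solution of $-\sigma''=\mu\sigma$ with $\sigma(0)=0$ and
$\sigma'(0)=1$. By the choice of $V$, we have $\sigma_\mu(\ell_e)>0$.

For $z=(x,s)\in\R^V\oplus\R^\B$, let $u=u^z_\mu$ be the solution of
$-u''=\mu u$ off $V\cup\B$ such that
\begin{itemize}
\item at $a\in V$, the function $u$ is continuous and $u(a)=x_a$;
\item at $v\in\B$, the trace $\tau u$ is continuous and
      $\tau'u(v_+)-\tau'u(v_-)=s_v$.
\end{itemize}
The second condition says that $(u,u')$ jumps by $s_v(\sin\alpha,\cos\alpha)$.
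There is exactly one such $u$. Indeed, on a segment $[a,b]$, with $u(a)$ and the
jump prescribed, $u(b)$ is an affine function of $u'(a)$ with slope
$\sigma_\mu(\ell_e)\neq0$. The function $u^z_\mu$ is linear in $z$, smooth in
$\mu$, and nonzero for $z\ne0$.

\begin{defn*}
The matrix $M(\mu)$ acts on $\R^V\oplus\R^\B$ by
\[
 (M(\mu)z)_a=-\sum_e\nabla u_e(a)\quad(a\in V),\qquad
 (M(\mu)z)_v=\tau u(v)\quad(v\in\B),
\]
where $u=u^z_\mu$. Its $V\times V$ block is denoted by $A(\mu)$.
\end{defn*}

\subsection*{Monotonicity.}

\begin{prop}\label{prop:monotone}
The matrices $M(\mu)$ and $A(\mu)$ are symmetric. Their ordered eigenvalues are
continuous and strictly decreasing in $\mu$.
\end{prop}

\begin{proof}
Let $u=u^z_\mu$ and $\tilde u=u^{\tilde z}_{\tilde\mu}$. Integrate
$(u'\tilde u-u\tilde u')'=(\tilde\mu-\mu)u\tilde u$ over
$\Gamma\setminus(V\cup\B)$. The boundary terms at $a\in V$ add up to
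$(M(\mu)z)_a\,\tilde x_a-x_a\,(M(\tilde\mu)\tilde z)_a$. Since rotations
preserve determinants,
$u'\tilde u-u\tilde u'=\tau'u\cdot\tau\tilde u-\tau u\cdot\tau'\tilde u$. So the
boundary terms at $v\in\B$ add up to
$\tau u(v)\,\tilde s_v-s_v\,\tau\tilde u(v)$. Altogether,
\[
 \ip{M(\mu)z,\tilde z}-\ip{z,M(\tilde\mu)\tilde z}
  =(\tilde\mu-\mu)\int_\Gamma u\tilde u .
\]
Taking $\tilde\mu=\mu$ gives the symmetry. Taking $\tilde z=z\ne0$ and
$\tilde\mu\to\mu$ gives $\frac{d}{d\mu}\ip{M(\mu)z,z}=-\int_\Gamma u^2<0$. The
claim about eigenvalues follows from the min-max principle for matrices.
\end{proof}

\subsection*{Counting eigenvalues.}

\begin{prop}\label{prop:count}
We have $\dim\ker A(\mu)=\dim\ker(H-\mu)$ and
$\Mor A(\mu)=\#\{j:\lambda_j<\mu\}$.
\end{prop}

\begin{proof}
For $z=(x,0)$ the function $u=u^z_\mu$ has no jumps, and $A(\mu)x=0$ is the
Kirchhoff condition. This gives the first equality. For $\mu<0$ and $x\ne0$,
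integration by parts gives $\ip{A(\mu)x,x}=\int_\Gamma(u'^2-\mu u^2)>0$. Thus
the eigenvalues of $A$ start out positive. By Proposition~\ref{prop:monotone},
such an eigenvalue is negative at $\mu$ if and only if it vanishes at some
$\mu'<\mu$, and this $\mu'$ is unique. Hence
$\Mor A(\mu)=\sum_{\mu'<\mu}\dim\ker A(\mu')$.
\end{proof}

\subsection*{The Robin map as a Schur complement.}

\begin{prop}\label{prop:Schur}
If $M(\mu)$ and $A(\mu)$ are invertible, then $\Lambda^\B_\alpha(\mu)$ is well
defined, self-adjoint, and invertible, and
\[
 \Pos\Lambda^\B_\alpha(\mu)=\Mor M(\mu)-\Mor A(\mu).
\]
\end{prop}

\begin{proof}
Write $M=\left(\begin{smallmatrix}A&C\\C^T&D\end{smallmatrix}\right)$ and
$S=D-C^TA^{-1}C$. The substitution $x\mapsto x-A^{-1}Cs$ shows that $M$ is
congruent to $A\oplus S$. Hence $S$ is invertible and $\Mor M=\Mor A+\Mor S$.

Problem \eqref{eq:bvp} has real coefficients, so it suffices to consider real
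$\xi$. Its solutions are exactly the functions $u^z_\mu$ with $Mz=(0,\xi)$.
This system has the unique solution $s=S^{-1}\xi$, $x=-A^{-1}Cs$. By definition
the Robin map sends $\xi$ to $-s$, so $\Lambda^\B_\alpha(\mu)=-S^{-1}$.
\end{proof}

\section{Sum of squares}

From now on $\B$ consists of $\alpha$-Robin points of $f$. For $v\in\B$ this
means that
\begin{equation}\label{eq:r}
 (f(v),f'(v))=r_v(\sin\alpha,\cos\alpha)\quad\text{with } r_v\neq0 .
\end{equation}
Since $f$ is also nonzero on $V$, we can pass from $z=(x,s)$ to coordinates
$(\varphi,t)$ defined by $x_a=f(a)\varphi_a$ and $s_v=r_vt_v$. For a segment
$e=[a,b]$, let $t_e=t_v$ if $e$ contains a point $v\in\B$, and $t_e=0$
otherwise. Put
\[
 y_e=\varphi_b-\varphi_a-t_e,\qquad
 c_e=\frac{f(a)f(b)}{\sigma_\lambda(\ell_e)}\ne0 .
\]

\begin{prop}\label{prop:squares}
For every $z\in\R^V\oplus\R^\B$,
\begin{equation}\label{eq:squares}
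 \ip{M(\lambda)z,z}=\sum_{e\in E}c_e\,y_e^2 .
\end{equation}
\end{prop}

\begin{proof}
Let $u=u^z_\lambda$. By \eqref{eq:r}, the jump of $(u,u')$ at $v\in\B$ is
$t_v(f(v),f'(v))$. So the Wronskian $fu'-f'u$ has no jump, and it equals a
constant $W_e$ on each segment $e=[a,b]$.

The function $u-\varphi_af$ vanishes at $a$. Hence, for some constant $\gamma$,
it equals $\gamma\sigma_\lambda(\,\cdot-a)$ near $a$ and
$\gamma\sigma_\lambda(\,\cdot-a)+t_ef$ near $b$. Evaluating at $b$ gives
$\gamma\sigma_\lambda(\ell_e)=f(b)y_e$. Evaluating the Wronskian at $a$ gives
$W_e=f(a)\gamma$. Thus $W_e=c_ey_e$.

At $a\in V$, the Kirchhoff condition for $f$ yields
\[
 x_a(M(\lambda)z)_a
 =-\varphi_a\sum_e\bigl(f\,\nabla u_e-u\,\nabla f_e\bigr)(a)
 =\varphi_a\Bigl(\,\sum_{e\text{ ends at }a}W_e
   -\sum_{e\text{ starts at }a}W_e\Bigr).
\]
At a point $v\in\B$ lying in $e$, equality \eqref{eq:r} yields
\[
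 s_v(M(\lambda)z)_v=t_vr_v\,\tau u(v)=t_v(f'u-fu')(v)=-t_eW_e .
\]
The sum of all these terms is $\sum_eW_ey_e=\sum_ec_ey_e^2$.
\end{proof}

\begin{prop}\label{prop:inertia}
If \eqref{eq:cycle} holds, then $\Mor M(\lambda)=|\Po|$ and
$\dim\ker M(\lambda)=\nu(\B)$.
\end{prop}

\begin{proof}
A segment is too short to contain two zeros of $f$, and the zeros are simple. So
$c_e<0$ exactly when $e$ contains a nodal point. Call such segments
\emph{nodal}; there are $|\Po|$ of them.

Let $G$ be the graph with vertex set $V$ whose edges are the segments disjoint
from $\B$. It is obtained from $\Gamma_\B$ by removing pendant pieces, so it has
$\nu(\B)$ components. Consider the linear map $T\colon z\mapsto y\in\R^E$. For
any $\varphi$, the coordinates $y_e$ on the segments meeting $\B$ can be given
arbitrary values by a unique choice of $t$. Hence $\ker T$ is isomorphic to the
space of those $\varphi$ which are constant on the components of $G$, and
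$\dim\ker T=\nu(\B)$.

The range $Y$ of $T$ contains the coordinate vector of each nodal segment
$e=[a,b]$. If $e$ meets $\B$, take $\varphi=0$ and adjust $t$. Otherwise $e$ is
an edge of $G$, and by \eqref{eq:cycle} it lies on no cycle of $G$. Then take
for $\varphi$ the indicator of the component of $G-e$ containing $b$, and again
adjust $t$.

Thus $Y$ is the direct sum of the span of the nodal coordinate vectors and a
subspace on which the nodal coordinates vanish. The form $\sum c_ey_e^2$ is
negative definite on the first summand and positive definite on the second, and
the two are orthogonal for it. So it is nondegenerate on $Y$, with Morse index
$|\Po|$. By \eqref{eq:squares}, the form of $M(\lambda)$ is its pullback under
$T$. Therefore $\Mor M(\lambda)=|\Po|$ and $\ker M(\lambda)=\ker T$.
\end{proof}

\section{Proof of Theorems \ref{thm:nodal}, \ref{thm:Robin}, and \ref{thm:main}}

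\subsection*{Proof of Theorem \ref{thm:main}.}
Let $\eps>0$ be small. By Propositions \ref{prop:monotone} and
\ref{prop:inertia}, the matrices $M(\lambda\pm\eps)$ are invertible and
\[
 \Mor M(\lambda+\eps)=|\Po|+\nu(\B),\qquad \Mor M(\lambda-\eps)=|\Po| .
\]
By Proposition \ref{prop:count}, the matrices $A(\lambda\pm\eps)$ are invertible
and
\[
 \Mor A(\lambda+\eps)=N(\lambda),\qquad \Mor A(\lambda-\eps)=n(\lambda)-1 .
\]
Subtract and apply Proposition \ref{prop:Schur}. \qed

\subsection*{Proof of Theorem \ref{thm:nodal}.}
For $\alpha=0$ and $\B=\Po$, condition \eqref{eq:cycle} holds trivially. The
maps $\Lambda^f_0(\lambda\pm\eps)$ are invertible, so their two indices add up
to $|\Po|$, and Theorem \ref{thm:main} gives \eqref{eq:nodal}. Its second
formula together with \eqref{eq:Euler} gives \eqref{eq:nodal-beta}. \qed

\subsection*{Proof of Theorem \ref{thm:Robin}.}
On each edge, $g=\tau f$ solves $-g''=\lambda g$. It is not identically zero,
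because a nonzero solution of $\tau f=0$ is a real exponential, while
$\lambda>0$. The zeros of $g$ are therefore spaced
$\pi/\sqrt\lambda<\ell_{\min}$ apart. So $\Pa$ is finite and meets the interior
of every edge, hence every cycle. Theorem \ref{thm:main} with $\B=\Pa$ now gives
\eqref{eq:R1} and \eqref{eq:R2}.

Moreover, $\beta(\Gamma_{\Pa})=\beta(\Gamma_{\Po})=0$, so
$|\Pa|-\nu_\alpha=|\Po|-\nu_0$ by \eqref{eq:Euler}. Consequently
\[
 \Mor\Lambda^f_\alpha(\lambda+\eps)
 =|\Pa|-\bigl(|\Po|+\nu_\alpha-N(\lambda)\bigr)=N(\lambda)-\nu_0,
\]
which is \eqref{eq:R3}. \qed

\begin{rem*}
1. If $\Gamma$ is a tree, Theorem \ref{thm:main} applies with $\B=\emptyset$ and
gives $N(\lambda)=n(\lambda)=|\Po|+1$. So simplicity and the nodal count on
trees come out of the argument as a special case.

2. Take $\lambda=0$, $f=1$, and $\alpha=\pi/2$. Every regular point is then a
Robin point, and there are no nodal points. Theorem \ref{thm:main} and
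\eqref{eq:Euler} give
$\Mor\Lambda^\B_{\pi/2}(\eps)=\beta(\Gamma)-\beta(\Gamma_\B)$ for every finite
set $\B$ of regular points and small $\eps>0$. This is the index formula in
\cite[Theorem 7.1]{BPS}.

3. Condition \eqref{eq:cycle} cannot be omitted from Theorem \ref{thm:main}. On
the circle of length $2\pi$, take $f=\cos x$ and $\B=\emptyset$. Then
$|\Po|-n(\lambda)+1=1$, whereas the Robin map acts on the zero space.
\end{rem*}

\end{document}
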